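# Isospin Mixing Forced by the Masses of Narrow Pentaquark States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi and Veneziano used the OZI rule to relate the isospin mixing of one doublet and one quartet of narrow pentaquarks to their mass splittings. We allow any number of doublets and quartets and drop the OZI rule, assuming only that isospin breaking has tensor rank at most two. We determine exactly the least mixing compatible with a given spectrum. It is the minimum of an explicit convex function over a polytope fixed by the masses, and it is always attained by an allowed mass matrix. We also obtain a necessary and sufficient condition for the masses to admit pure isospin states.

## 1 Introduction

Narrow multiquark levels of different isospin can lie so close together that quark masses and electromagnetism mix them strongly. Rossi and Veneziano pointed this out for baryonium [1] and later worked it out for the $\Xi$ pentaquarks [2]. Adopting the Jaffe–Wilczek classification [3], they kept one doublet and one quartet and required the isospin-breaking terms to obey the OZI rule. The mixing angles could then be expressed through mass splittings, and a model estimate indicated that they are not small.

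The $\Xi$ candidates were not confirmed [4], but the question returned with the narrow hidden-charm pentaquarks [5]. Their isospin violation has been studied in the molecular picture [6,7]. A recent boson-exchange calculation for doubly charmed pentaquarks finds angles of about $3^\circ$–$20^\circ$ [8]; see also [9]. These results depend on a model of the binding.

The closest work using only masses and symmetry is in nuclear physics. There a violation of the isobaric multiplet mass equation (IMME) [10] is often attributed to isospin mixing. It is analysed with shell-model matrix elements [11], or with two-level formulae for a single quartet [12]. With several nearby quartets this test is inconclusive, because mixing among the quartets also violates the IMME.

In this paper we ask how much isospin mixing a given spectrum forces, and answer the question for any number of doublets and quartets. No quark model, OZI rule or expansion in the mixing angles is used. The result, eq. (15), is optimal. To our knowledge it is the first such bound for an arbitrary group of multiplets.

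We use the solution of Horn's problem on sums of Hermitian matrices [13,14], and the classical interlacing construction [15]. We also need the exact maximal overlap of two subspaces at given eigenvalues, which we derive in Section 3. It sharpens the determinant case of a bound of Knyazev and Argentati for the largest eigenvalues [16], and extends it to any set of levels. The extremal configuration is a continuous analogue of the most dominant Littlewood–Richardson filling [17].

## 2 A classification of the states

Consider pentaquarks with three $u$ or $d$ constituents, such as $ssqq\bar q$, $qqqc\bar c$ and $ccqq\bar q$. Their isospin is $1/2$ or $3/2$. At fixed $J^P$, take a group of $n\ge1$ quartets and $k\ge1$ doublets. As in [2], the states are narrow and are described by a Hermitian mass matrix.

The masses, always listed in decreasing order, are

- $e^\pm_1,\dots,e^\pm_n$ in the sectors $I_3=\pm3/2$, which have pure isospin;
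- $\lambda^\pm_1,\dots,\lambda^\pm_{n+k}$ in the sectors $I_3=\pm1/2$, where mixing can occur.

In each of the last two sectors, call $n$ eigenstates $\psi_i$ *quartet-like*, with masses $s_1\ge\dots\ge s_n$. Call the others, $u_j$, *doublet-like*, with masses $d_1\ge\dots\ge d_k$. We refer to this choice as an *assignment*. It need not be known, since one can maximize over the finitely many possibilities.

Let $\mathcal S$ be the span of the $\psi_i$, and let $\mathcal Q$ be the $I=3/2$ subspace, with orthonormal basis $q_i$. The mixing angles $\theta_i$ are defined by taking $\cos\theta_i$ to be the singular values of the matrix $\langle\psi_i|q_j\rangle$. We measure the purity of a sector by

$$F=\bigl|\det\langle\psi_i|q_j\rangle\bigr|^2=\prod_{i=1}^n\cos^2\theta_i . \tag{1}$$

For $n=1$ this is the usual $\cos^2\theta$. In general $F=1$ exactly when $\mathcal S=\mathcal Q$, and $F$ is insensitive to mixing among states of equal isospin. The total $I=1/2$ probability in the quartet-like levels of both sectors obeys

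$$\sum_{\pm}\sum_i\sin^2\theta_i^\pm\;\ge\;1-F_+F_- . \tag{2}$$

## 3 The mass matrices

### 3.1 Constraints from isospin

Our only dynamical assumption is that the mass operator is a sum of isospin tensors of rank 0, 1 and 2. This holds to first order in $m_d-m_u$ and in $\alpha$, the approximation used in [2].

Let $E_\pm$ be the mass matrices for $I_3=\pm3/2$. For $I_3=\pm1/2$, with the doublets first, write

$$\mathcal M_\pm=\begin{pmatrix}K_\pm&X_\pm\\ X_\pm^\dagger&H_\pm\end{pmatrix}. \tag{3}$$

Between doublets only ranks 0 and 1 can act, and between a doublet and a quartet only ranks 1 and 2. All of these are allowed, so $K_\pm$ and $X_\pm$ are unconstrained. Between quartets, ranks 0 to 3 can act, and rank $r$ gives a polynomial of degree $r$ in $I_3$. Our assumption is therefore equivalent to a single matrix equation, the vanishing of a third difference:

$$H_+-H_-=\tfrac13\,(E_+-E_-). \tag{4}$$

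For $n=1$ this is the IMME for the unmixed masses. For $n>1$ the four matrices need not commute.

Let $\mu^\pm$ be the eigenvalues of $H_\pm$. To find which $\mu^\pm$ are allowed, we use the theorem conjectured by Horn and proved by Klyachko and by Knutson and Tao [13,14]. Decreasing $n$-tuples $a,b,c$ are the spectra of Hermitian matrices $A$, $B$ and $A+B$ if and only if $\sum c_i=\sum a_i+\sum b_i$ and

$$\sum_{i\in J_3}c_i\le\sum_{i\in J_1}a_i+\sum_{i\in J_2}b_i$$

for every triple $(J_1,J_2,J_3)$ in Horn's finite list, given in Section 1 of [14]. We then write $(a,b,c)\in\mathrm{Horn}$. Define the convex polyhedron

$$\mathcal H=\bigl\{(\mu^+,\mu^-):\ (\mu^-,\rho,\mu^+)\in\mathrm{Horn}\ \text{ and }\ (e^-,3\rho,e^+)\in\mathrm{Horn}\ \text{ for some }\rho\bigr\}. \tag{5}$$

Equation (4) has a solution with spectra $e^\pm,\mu^\pm$ exactly when $(\mu^+,\mu^-)\in\mathcal H$. For necessity, take $\rho$ to be the spectrum of $H_+-H_-$. For sufficiency, Horn's theorem supplies two pairs of matrices whose differences $H_+-H_-$ and $(E_+-E_-)/3$ both have spectrum $\rho$. A unitary rotation of one pair makes these differences equal.

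It remains to find the least mixing that turns the observed masses $s$ into given unmixed masses $\mu$. We do this in one sector and drop the label $\pm$. For a list $a$, let $N_a(t)$ be the number of entries greater than $t$. The *compression* of a matrix to a subspace is its diagonal block on that subspace.

### 3.2 Contribution of a single doublet

Let $A$ act on an $n$-dimensional space $\mathcal A$ and have eigenvalues $a_i$. Add an orthogonal unit vector $u$ of mass $d$, and set $B=A\oplus d$. Let $\mathcal B$ be an $n$-dimensional subspace of $\mathcal A\oplus\mathbb Cu$, with unit normal $z$, and let $b_i$ be the eigenvalues of the compression of $B$ to $\mathcal B$.

The squared overlap determinant of $\mathcal A$ and $\mathcal B$ is $f=|\langle u|z\rangle|^2$. Cauchy interlacing says that $\eta=N_b-N_a$ obeys

$$\eta(t)\in\{0,1\}\quad(t<d),\qquad \eta(t)\in\{0,-1\}\quad(t\ge d). \tag{6}$$

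By Cramer's rule,

$$\langle z|(x-B)^{-1}|z\rangle=\frac1{x-d}\prod_{i=1}^n\frac{x-b_i}{x-a_i}. \tag{7}$$

The residue of the left side at $x=d$ is the weight of $z$ in the whole eigenspace of mass $d$, which is at least $f$. On the right side put $x=d+\mathrm i\epsilon$. Then

$$\log\prod_i\left|\frac{x-b_i}{x-a_i}\right|=\int\frac{\eta(t)\,(t-d)}{(t-d)^2+\epsilon^2}\,dt=-\int\frac{|\eta(t)|\,|t-d|}{(t-d)^2+\epsilon^2}\,dt,$$

where the last step uses (6). Letting $\epsilon\to0$, monotone convergence gives

$$f\le\exp\left(-\int\frac{|\eta(t)|}{|t-d|}\,dt\right), \tag{8}$$

with $e^{-\infty}=0$.

Every list $b$ obeying (6) can be realized with equality. After common factors are cancelled, the zeros and poles on the right of (7) alternate. The poles are therefore simple, with positive residues summing to one. For each pole choose a unit eigenvector of $B$, choosing $u$ for a pole at $d$. Let $z$ have the square roots of the residues as its components along these vectors. By (7), the compression to $z^\perp$ has eigenvalues $b$, and $f$ equals the residue at $d$.

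### 3.3 Adding up the doublets

Now let $\mathcal M$ have eigenvalues $\lambda$, divided into $s$ and $d$, and let its compression to $\mathcal Q$ have eigenvalues $\mu$. Interlacing requires

$$\lambda_{i+k}\le\mu_i\le\lambda_i\qquad(i=1,\dots,n). \tag{9}$$

In terms of $\xi=N_\mu-N_s$, this reads $N_d-k\le\xi\le N_d$. Define

$$G(\mu)=\int c(t)\,dt,\qquad c(t)=\begin{cases}\displaystyle\sum_{j=1}^{r}\frac1{d_j-t}, & \xi(t)=r\ge0,\\[3mm] \displaystyle\sum_{j=k-r+1}^{k}\frac1{t-d_j}, & \xi(t)=-r<0.\end{cases} \tag{10}$$

By (9), every term is positive for almost all $t$.

**The bound $F\le e^{-G}$.** We may assume $F>0$. Let $\Pi_j$ be the projector onto $\mathcal S\oplus\mathrm{span}(u_1,\dots,u_j)$, and put $\mathcal Q_j=\Pi_j\mathcal Q$. Since $\Pi_0$ is injective on $\mathcal Q$, all these spaces have dimension $n$, and

$$\mathcal Q_0=\mathcal S,\qquad\mathcal Q_j\subset\mathcal Q_{j-1}\oplus\mathbb Cu_j,\qquad\mathcal Q_k=\mathcal Q .$$

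Each $u_j$ is an eigenvector of $\mathcal M$ orthogonal to $\mathcal Q_{j-1}$. Each step is thus of the kind treated in Section 3.2, with its own $f_j$ and $\eta_j$, and $\sum_j\eta_j=\xi$.

On $\mathcal Q_j$, the operator $\Pi_{j-1}$ is the orthogonal projection onto $\mathcal Q_{j-1}$. Composing these maps gives $\Pi_0:\mathcal Q\to\mathcal S$, so $F=\prod_jf_j$. By (8),

$$-\log F\ge\int\sum_{j=1}^k\frac{|\eta_j(t)|}{|t-d_j|}\,dt . \tag{11}$$

If $\xi(t)=r>0$, at least $r$ of the $\eta_j(t)$ equal 1, and by (6) their $d_j$ lie above $t$. The integrand is then at least the value obtained from the $r$ highest $d_j$. If $\xi(t)=-r<0$, the same argument applies with the $r$ lowest. So the integrand is at least $c(t)$, which proves the bound.

**Attainment.** For any decreasing list $\mu$ obeying (9), set

$$N_j=\min\bigl\{\max(N_s,N_\mu),\ N_s+j,\ N_\mu+k-j\bigr\},\qquad j=0,\dots,k. \tag{12}$$

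Each $N_j$ is integer valued, right continuous and non-increasing, and it runs from $n$ to $0$. It is therefore the counting function of $n$ real numbers. Since $|\xi|\le k$, we have $N_0=N_s$ and $N_k=N_\mu$. The differences $\eta_j=N_j-N_{j-1}$ are as follows.

- Where $\xi=r\ge0$, $\eta_j=1$ for $j\le r$, and $\eta_j=0$ otherwise.
- Where $\xi=-r<0$, $\eta_j=-1$ for $j>k-r$, and $\eta_j=0$ otherwise.

Because $N_d-k\le\xi\le N_d$, each $\eta_j$ obeys (6) with $d=d_j$. Starting from $\mathcal Q_0=\mathcal S$, Section 3.2 gives successive subspaces $\mathcal Q_j\subset\mathcal Q_{j-1}\oplus\mathbb Cu_j$ with counting functions $N_j$ and with equality in (8). Again $F=\prod_j f_j$, and the integrand of (11) is now exactly $c(t)$. Hence $\mathcal Q=\mathcal Q_k$ has unmixed masses $\mu$ and purity $F=e^{-G(\mu)}$.

**Convexity.** Where $\xi(t)>0$, the indices $i$ with $s_i\le t<\mu_i$ are $N_s(t)+1,\dots,N_\mu(t)$. Where $\xi(t)<0$, those with $\mu_i\le t<s_i$ are $N_\mu(t)+1,\dots,N_s(t)$. Relabelling the sums in (10) by these indices gives $G(\mu)=\sum_ig_i(\mu_i)$, with

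$$g_i(x)=\begin{cases}\displaystyle\int_{s_i}^{x}\frac{dt}{d_{\,i-N_s(t)}-t}, & s_i\le x\le\lambda_i,\\[4mm] \displaystyle\int_{x}^{s_i}\frac{dt}{t-d_{\,k+i-N_s(t)}}, & \lambda_{i+k}\le x\le s_i .\end{cases} \tag{13}$$

As $t$ grows, $N_s(t)$ cannot increase, so the $d$ in either denominator cannot increase. Thus $g_i'$ is increasing on each branch. It is negative below $s_i$ and positive above it. Each $g_i$ is therefore strictly convex and vanishes only at $s_i$.

The integrals are elementary. If $\mu_i$ has not passed a neighbouring quartet-like level, then

$$e^{-g_i(\mu_i)}=\frac{d_1-\mu_i}{d_1-s_i}\quad(\mu_i>s_i),\qquad e^{-g_i(\mu_i)}=\frac{\mu_i-d_k}{s_i-d_k}\quad(\mu_i<s_i). \tag{14}$$

### 3.4 Combining the charge sectors

Let $\mathcal P$ be the set of points of $\mathcal H$ obeying (9) in both sectors. It is a convex polytope determined by the masses alone. Every allowed mass operator gives a point of $\mathcal P$, at which $F_\pm\le e^{-G_\pm(\mu^\pm)}$.

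Conversely, take any point of $\mathcal P$. Section 3.1 provides matrices $E_\pm,H_\pm$ obeying (4). Section 3.3 provides, in each sector, a matrix with spectrum $\lambda^\pm$ and a subspace $\mathcal Q$ saturating the bound. The compression to $\mathcal Q$ has the same spectrum as $H_\pm$, so it equals $H_\pm$ in a suitable basis of $\mathcal Q$. Since (4) is the only constraint, these matrices form an allowed mass operator. We have proved the following.

**Theorem.** *A mass operator of isospin rank at most two with masses $e^\pm,\lambda^\pm$ exists if and only if $\mathcal P$ is not empty. In that case, for each assignment,*

$$\boxed{\ \max F_+F_-=\exp\Bigl(-\min_{(\mu^+,\mu^-)\in\mathcal P}\ \sum_{i=1}^n\bigl[g_i^+(\mu_i^+)+g_i^-(\mu_i^-)\bigr]\Bigr)\ } \tag{15}$$

*where the maximum runs over all such operators. Similarly, $\max F_\pm=\exp(-\min_{\mathcal P}G_\pm)$ for each sector separately. The masses admit pure isospin eigenstates if and only if $(s^+,s^-)\in\mathcal H$ for some assignment.*

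## 4 Mixing angles and their phenomenology

**An explicit bound.** Let $\Delta_\pm=\lambda_1^\pm-\lambda_{n+k}^\pm$ and $\Delta=\max(\Delta_+,\Delta_-)$. The denominators in (13) are at most $\Delta$, so $g_i(x)\ge|x-s_i|/\Delta$. For any set $J$ of $r$ indices, Lidskii's inequality [14] applied to (4) gives

$$\sum_{i\in J}(\mu_i^+-\mu_i^-)\le\frac13\sum_{j=1}^r\bigl(e_j^+-e^-_{n+1-j}\bigr).$$

If the observed $s^\pm$, put in place of $\mu^\pm$, violate this inequality by $v>0$, then $\sum_{\pm,i}|\mu_i^\pm-s_i^\pm|\ge v$. Hence

$$F_+F_-\le e^{-v/\Delta}. \tag{16}$$

The same holds with $+$ and $-$ interchanged.

**One quartet.** For $n=1$ and any $k$, the only condition in $\mathcal H$ is $\mu^+-\mu^-=(e^+-e^-)/3$. Set

$$v=\tfrac13(e^+-e^-)-(s^+-s^-),$$

and interchange the labels $\pm$ if necessary so that $v\ge0$. If $v=0$, no mixing is needed. Otherwise put $a=\lambda_1^+-s^+$ and $b=s^--\lambda^-_{k+1}$. The optimum raises $\mu^+$ by some $y\in[0,v]$ and lowers $\mu^-$ by $v-y$. By (14) we must maximize $(1-y/a)(1-(v-y)/b)$, omitting a factor if its $a$ or $b$ vanishes. The result is

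$$\max\cos^2\theta^+\cos^2\theta^-=\begin{cases}1-\dfrac{v}{\max(a,b)}, & v\le|a-b|,\\[3mm] \dfrac{(a+b-v)^2}{4ab}, & |a-b|<v\le a+b.\end{cases} \tag{17}$$

For $v>a+b$ no allowed mass operator exists.

As an illustration, take the spectrum generated by the estimates $\delta=-7$ MeV and $\delta^-=-\delta^0=3.2$ MeV of [2], in the notation of that paper. Our sectors $+$ and $-$ have charges $0$ and $-1$. With $\bar\lambda^\pm$ the mean mass in each,

$$\Delta_+=13.64\ \text{MeV},\qquad\Delta_-=9.82\ \text{MeV},\qquad\tfrac13(e^+-e^-)-(\bar\lambda^+-\bar\lambda^-)=3.2\ \text{MeV}.$$

If both upper levels are quartet-like, then $v=1.29$ MeV, $a=0$ and $b=9.82$ MeV, so (17) gives $0.87$. The other three assignments give $0.63$, $0.42$ and $0.14$. By (2), these six masses would force a total isospin admixture of at least 13%, with no use of the OZI rule. The bound is reached at $\theta^-=21^\circ$, $\theta^+=0$.

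**Two quartets.** The traceless part of a $2\times2$ Hermitian matrix is a vector whose length is proportional to the level splitting. So for $n=2$, $\mathcal H$ consists of the trace of (4) together with one geometric condition: the lengths

$$3(\mu_1^+-\mu_2^+),\quad 3(\mu_1^--\mu_2^-),\quad e_1^+-e_2^+,\quad e_1^--e_2^-$$

must be the sides of a possibly degenerate quadrilateral.

Take $e^+=e^-=(3,0)$, in MeV from a common origin. The conditions become

$$\mu_1^+-\mu_1^-=\mu_2^--\mu_2^+\in[-1,1].$$

Two examples show that the ordinary IMME does not settle the question.

1. Let $s^+=(2.5,0.5)$ and $s^-=(2,1)$. No grouping of these levels into quartets obeys the IMME. Yet $(s^+,s^-)\in\mathcal H$, so pure isospin is allowed.
2. Let $s^+=(4,-1)$ and $s^-=(2,1)$, with one doublet-like level at $d^+=-11$ and $d^-=-9$. The centroids obey the IMME exactly. However, (9) gives $\mu_1^-\le2$ and $\mu_2^+\le-1$, whence $\mu_1^+\le3$ and $\mu_2^-\le0$. By (14), $F_+\le14/15$ and $F_-\le9/10$. Both values are reached at $\mu^+=(3,-1)$, $\mu^-=(2,0)$. With this assignment, mixing is forced in both charge sectors.

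**Incomplete information.** Suppose only the quartet-like masses are measured. Let the doublet-like levels be unknown in number but confined to an interval $[L,U]$, with $L<s_i<U$. Replacing the $d$'s in (13) by $U$ and $L$ can only lower $g_i$. Thus (15) remains an upper bound if $L\le\mu_i\le U$ replaces (9) and

$$e^{-g_i(x)}=\min\left\{\frac{U-x}{U-s_i},\ \frac{x-L}{s_i-L}\right\}.$$

This bound is again optimal, since it is attained with $n$ doublets at each endpoint.

A rank-three term can also be allowed for. Suppose the two sides of (4) differ by a matrix of operator norm at most $\varepsilon$. In (5), use separate lists $\rho$ and $\rho'$ in the two Horn conditions, with $|\rho_i-\rho_i'|\le\varepsilon$. This is necessary by Weyl's inequality, and sufficient because the two differences can be rotated to a common eigenbasis. The theorem then holds with the enlarged polytope.

**Restoring the OZI rule.** The setting of [2] can also be extended to any number of levels. Take $n$ copies of the sextet $1\otimes\frac12$, so that $k=n$. Let the isospin-symmetric blocks $M_{1/2}$ and $M_{3/2}$ be arbitrary. Let the breaking term be diagonal in flavour, with $n\times n$ blocks $V_\pm$ on $|{\pm1},\mp\frac12\rangle$ and $V'_\pm$ on $|0,\pm\frac12\rangle$. The Clebsch–Gordan coefficients give

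$$X_\pm=\pm\tfrac{\sqrt2}{3}(V_\pm-V'_\pm),\qquad K_\pm-H_\pm=M_{1/2}-M_{3/2}\pm X_\pm/\sqrt2 .$$

Subtracting the two sectors, taking the trace and using (4), we obtain

$$\operatorname{tr}(X_++X_-)=\sqrt2\,\Sigma,\qquad\Sigma=\sum_l(\lambda_l^+-\lambda_l^-)-\frac23\sum_i(e_i^+-e_i^-).$$

Let $w_l$ be the $I=3/2$ probability of level $l$. The block $X$ is unchanged if a constant $m$ is subtracted from $\mathcal M$. In the spectral decomposition of $\mathcal M-m$, level $l$ contributes at most $|\lambda_l-m|\sqrt{w_l(1-w_l)}$ to $|\operatorname{tr}X|$. Hence, for any constants $m_\pm$,

$$\sum_{\pm}\sum_l|\lambda_l^\pm-m_\pm|\sqrt{w_l^\pm(1-w_l^\pm)}\ \ge\ \sqrt2\,|\Sigma|. \tag{18}$$

This turns the argument of [2] against small mixing into an inequality valid for every $n$, with no estimate of quark masses or Coulomb energies. The six-level spectrum above, with the angles of [2] and $m_\pm=\bar\lambda^\pm$, saturates it.

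Two limitations remain. First, no complete group of pentaquark masses has been measured, so our numbers are illustrations. Second, we have not treated widths comparable to the splittings, or an $I=3/2$ continuum close to the levels, which matters for shallow molecules. Within the narrow-state description, eq. (15) is the strongest bound on the purity that the masses and the Wigner–Eckart theorem can give. It applies equally to narrow nuclear levels of isospin $1/2$ and $3/2$.
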